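# Crossing symmetry of the $Q$-operator and exact thermodynamics of the integrable DST model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the traces of arbitrary products of Baxter $Q$-operators for the integrable discrete self-trapping (DST) chain. Read in the crossed channel, a product of $k$ such operators is generated by the second $Q$-operator of a DST chain with $k$ sites. In continuous time this dual chain becomes the repulsive Lieb–Liniger gas. The partition function of the DST chain is then an explicit sum over real Bethe roots, for any length and any site potentials. For the Bose–Hubbard chain with one-way hopping we deduce the free energy at every temperature and the ground state energy at every filling, with or without disorder. The Mott lobes coincide with those of mean-field theory. The critical hopping at filling $j$ is $(\sqrt{j+1}-\sqrt j\,)^2$, which had been estimated numerically for $j=1,2$.

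## 1. Introduction

The discrete self-trapping equation [1] describes anharmonic oscillators that exchange energy on a lattice. It is integrable for any number $n$ of sites when the exchange runs in one direction around a ring [2]. The quantum Hamiltonian of this case is

$$H=\sum_{i=1}^n\Big(U_{c_i}(x_i\partial_i)+b\,x_{i+1}\partial_i\Big),\qquad U_c(j)=\tfrac12j(j-1)+cj,\tag{1.1}$$

with $x_{n+1}\equiv x_1$. It preserves the spaces $V_m$ of polynomials homogeneous of degree $m$ in $x_1,\dots,x_n$. We write $N=\sum x_i\partial_i$.

Kuznetsov, Salerno and Sklyanin [3], whose Hamiltonian is $H+N/2$, constructed the commuting integral operators

$$Q_\lambda\psi(\vec x)=\int_{\mathbb R_+^n}\prod_{i=1}^n\frac{e^{-\xi_i}\xi_i^{c_i-\lambda-1}\,d\xi_i}{\Gamma(c_i-\lambda)}\;\psi(\dots,\xi_ix_i+bx_{i+1},\dots),\tag{1.2}$$

continued analytically in $\lambda$. These commute with $H$ and give the integral equation $Q_\lambda\psi=q(\lambda)\psi$ for its eigenfunctions. Kovalsky and Pronko [4] added a second $Q$-operator and a Wronskian relation. In both papers the eigenvalue $q(\lambda)$ remains implicit. Its zeros solve Bethe equations whose solutions are complex and hard to control for large $n$ and $m$.

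For $b=-t<0$ the operator (1.1) is the Bose–Hubbard Hamiltonian with one-way hopping $t$, unit repulsion and site potentials $c_i$. Zheng, Qiao, Wang, Cao and Chen [5] solved its Bethe equations numerically for the homogeneous chain. They found a Mott transition at $t\approx0.17155$ for filling 1 and at $t\approx0.10100$ for filling 2. Asymmetric hopping had been studied earlier by mean-field theory and for hard-core bosons [6, 7], and for a single particle [8]. We know of no earlier formula for the free energy or the ground state energy density at finite repulsion.

The purpose of this paper is to pass from the integral equation to its spectrum. All our results are expressed through one series. For a polynomial $\phi$ and a function $g$ put

$$\Lambda_{\phi,g}(c)=\sum_{j=0}^\infty g(c)g(c+1)\cdots g(c+j-1)\,\frac{\phi(c-1)}{\phi(c+j-1)\,\phi(c+j)}.\tag{1.3}$$

**(A) Traces of $Q$-operators** (sections 2, 3). For all $n,k\ge1$, as formal series in $d^{-1}$,

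$$\sum_{m\ge0}d^{-km}\operatorname{Tr}_{V_m}Q_{\lambda_1}\cdots Q_{\lambda_k}=\sum_{W\ge0}b^{nW}\sum_\phi\ \prod_{i=1}^n\Lambda_{\phi,g}(c_i).\tag{1.4}$$

Here $g(c)=d^{-k}\prod_a(c-\lambda_a)$. The polynomial $\phi$ runs, with multiplicity, over the eigenvalues in degree $W$ of the $Q$-operator of the chain with parameters $(k,\lambda_a,d)$ in place of $(n,c_i,b)$.

The left side contains all power sums of the eigenvalues $q(\lambda)$, so it determines them. On the right, the polynomials $\phi$ do not depend on $n$, $c_i$ or $b$.

**(B) Partition function** (section 4). Let $\beta>0$. For each set $I_1<\dots<I_W$ in $\mathbb Z+\frac{W+1}2$, the Lieb–Liniger equations

$$\beta\omega_l+2\sum_{r=1}^W\arctan(\omega_l-\omega_r)=2\pi I_l,\qquad l=1,\dots,W,\tag{1.5}$$

have a unique real solution [9, 10]. Let $\Lambda_\omega$ be (1.3) with $\phi(c)=\prod_l(c+\mathrm i\omega_l)$ and $g(c)=e^{-\beta c}$. Then $\Lambda_\omega$ is entire, and for $n\ge2$ and all complex $b,c_i$

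$$Z_n:=\sum_{m\ge0}\operatorname{Tr}_{V_m}e^{-\beta H}=\sum_{W\ge0}(-b)^{nW}\sum_{I_1<\dots<I_W}\ \prod_{i=1}^n\Lambda_\omega(c_i).\tag{1.6}$$

The series converge absolutely.

For the next two results let $b=-t<0$. Let the $c_i$ lie in a fixed compact real interval $\mathcal I$, and let their empirical measures $\nu_n$ converge weakly to $\nu$. This covers homogeneous, periodic and bounded i.i.d. potentials.

**(C) Free energy** (section 5). Write $\Lambda_W$ for $\Lambda_\omega$ with $I_l=l-\frac{W+1}2$. Then $\Lambda_W>0$ on $\mathbb R$, and

$$\lim_{n\to\infty}\frac{\log Z_n}{n\beta}=p(\beta,\nu):=\frac1\beta\max_{W\ge0}\Big[W\log t+\int\log\Lambda_W(c)\,d\nu(c)\Big].\tag{1.7}$$

**(D) Ground state** (section 6). Let $j_c$ be the least integer $j\ge0$ with $c+j\ge0$, and put

$$\chi_j(w)=\frac{w-1}{(w+j-1)(w+j)},\qquad f(\omega)=\log t+\int\log\big|\chi_{j_c}(c+\mathrm i\omega)\big|\,d\nu(c).\tag{1.8}$$

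Let $\sigma_B$ solve Lieb's equation

$$\sigma_B(\omega)=\frac1{2\pi}+\int_{-B}^BK(\omega-\omega')\,\sigma_B(\omega')\,d\omega',\qquad K(\omega)=\frac1{\pi(1+\omega^2)}.\tag{1.9}$$

If $E_n$ is the smallest real part of an eigenvalue of $H$, then

$$\mathcal E:=\lim_{n\to\infty}\frac{E_n}n=\int U_c(j_c)\,d\nu(c)-\max_{B\ge0}\int_{-B}^Bf(\omega)\,\sigma_B(\omega)\,d\omega.\tag{1.10}$$

Section 7 derives from (1.10) the phase boundary for every $\nu$, the critical exponent, and the energy at fixed filling. Section 8 discusses what remains open.

Exchanging space and time is the idea of the quantum transfer matrix [11]. For the DST chain the transfer matrix in the crossed channel turns out to be a $Q$-operator, and in continuous time it is a normal operator with real Bethe roots. These two facts are what make rigorous estimates possible.

## 2. The crossed channel

With $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$, the operator (1.2) acts on monomials by

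$$Q_\lambda:\ \prod_ix_i^{m_i}\mapsto\prod_i\sum_{j=0}^{m_i}\binom{m_i}j(c_i-\lambda)_j\,x_i^j\,(bx_{i+1})^{m_i-j}.\tag{2.1}$$

The *dual chain* has $k$ sites, variables $z_1,\dots,z_k$, potentials $\lambda_a$ and hopping constant $d$. We number its sites in reverse, so that $z_a$ hops to $z_{a-1}$, with $z_0\equiv z_k$. The numbering is immaterial in (1.4), whose left side is symmetric in the $\lambda_a$. The dual transfer matrix is

$$\widetilde T(u)=\operatorname{tr}\ell_1(u)\cdots\ell_k(u),\qquad\ell_a(u)=\begin{pmatrix}u-\lambda_a-z_a\partial_{z_a}&d\,z_a\\-\partial_{z_a}&d\end{pmatrix}.\tag{2.2}$$

Let $\widetilde Q_u$ be the operator (2.1) for this chain, and let $\widetilde V_W$ be the space of polynomials homogeneous of degree $W$ in $\vec z$. By [3, sections 5–7], the operators $\widetilde Q_u$ commute with each other and with $\widetilde T$, and

$$d^{-k}\,\widetilde T(u)\widetilde Q_u=\widetilde Q_{u+1}+g(u)\widetilde Q_{u-1}.\tag{2.3}$$

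Define an operator on $\mathbb C[x,z]$ by

$$p_\alpha:\ x^mz^h\mapsto\sum_{j=0}^m\binom mj(\alpha)_j\,(x/d)^{j+h}\,z^{m-j}.\tag{2.4}$$

Let $p^{(a)}_\alpha$ be its copy acting on $x$ and $z_a$. Taking the trace over $\mathbb C[x]$, put

$$P_c=\operatorname{tr}_x\,p^{(k)}_{c-\lambda_k}\cdots p^{(1)}_{c-\lambda_1}.\tag{2.5}$$

The diagonal term at $x^m$ is divisible by $d^{-m}$. Hence $P_c$ is a formal series in $d^{-1}$ whose coefficients are operators on $\widetilde V_W$, polynomial in $c$.

We claim that

$$\sum_md^{-km}\operatorname{Tr}_{V_m}Q_{\lambda_k}\cdots Q_{\lambda_1}=\sum_Wb^{nW}\operatorname{Tr}_{\widetilde V_W}P_{c_n}\cdots P_{c_1}.\tag{2.6}$$

To prove it, expand each factor $d^{-N}Q_{\lambda_a}$ by (2.1). Let $m_{ia}$ be the occupation of site $i$ before the $a$th factor acts. Of these particles $j_{ia}$ stay and $h_{ia}=m_{ia}-j_{ia}$ move on, so $m_{i,a+1}=j_{ia}+h_{i-1,a}$. The weight of the pair $(i,a)$ is

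$$\binom{m_{ia}}{j_{ia}}(c_i-\lambda_a)_{j_{ia}}\,d^{-m_{i,a+1}}\,b^{h_{ia}}.$$

Apart from the last factor, this is the matrix element of $p_{c_i-\lambda_a}$ from $x^{m_{ia}}z^{h_{i-1,a}}$ to $x^{m_{i,a+1}}z^{h_{ia}}$. Periodicity in $a$ forces $W=\sum_ah_{ia}$ to be independent of $i$, so the powers of $b$ multiply to $b^{nW}$. Summing first over the occupations of each site gives (2.6).

## 3. Baxter's equation and the Wronskian

We now show that $P_c$ is a second $Q$-operator of the dual chain. An operator of this kind, with a Wronskian relation, appears in [4]. We give full proofs because we need the formal series (2.5) with its exact normalization.

The first step is the difference equation

$$d^{-k}P_c\,\widetilde T(c-1)=P_{c-1}+g(c)P_{c+1}.\tag{3.1}$$

We prove it by Baxter's triangularity argument [12]. Write $\widetilde T=\operatorname{tr}\ell_k^{\mathsf T}\cdots\ell_1^{\mathsf T}$, with the transpose taken in $\mathbb C^2$, and call the basis vectors of $\mathbb C^2$ $\theta$ and $1$. Then $P_c\widetilde T(c-1)$ is the trace over $\mathbb C[x]\oplus\theta\,\mathbb C[x]$ of the ordered product of the factors $p^{(a)}_{c-\lambda_a}\ell_a^{\mathsf T}(c-1)$.

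Fix one factor and put $\alpha=c-\lambda_a$. The matrix $\ell^{\mathsf T}(c-1)$ acts by

$$z^h\mapsto d\,z^h-h\,\theta z^{h-1},\qquad\theta z^h\mapsto d\,z^{h+1}+(\alpha-1-h)\,\theta z^h.$$

Let $u_m=x^m-m\theta x^{m-1}$. The coefficient of $z^{m-j}$ in $p_\alpha\ell^{\mathsf T}(u_mz^h)$ is $\binom mjd^{-j-h}$ times

$$d\big[(\alpha)_j-j(\alpha)_{j-1}\big]x^{j+h}-d\big[h(\alpha)_j+j(\alpha-1-h)(\alpha)_{j-1}\big]\theta x^{j+h-1}=d\,(\alpha-1)_j\,u_{j+h}.$$

So the span of the $u_m$ is invariant, and the factor acts on it as $d\,p_{\alpha-1}$.

The quotient has the basis $w_m=\theta x^m$, and $x^{m+1}\equiv(m+1)w_m$ in it. The coefficient of $z^{m-j}$ in $p_\alpha\ell^{\mathsf T}(w_mz^h)$ is $\binom mjd^{-j-h}$ times

$$(\alpha)_j\big[x^{j+h+1}+(\alpha-1-h)\theta x^{j+h}\big]\equiv\alpha\,(\alpha+1)_j\,w_{j+h}.$$

So the factor acts on the quotient as $\alpha\,p_{\alpha+1}$. Adding the traces over the subspace and the quotient gives (3.1).

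The second step is the Wronskian relation

$$P_c\widetilde Q_c-g(c)P_{c+1}\widetilde Q_{c-1}=1.\tag{3.2}$$

Multiply (3.1) on the right by $\widetilde Q_{c-1}$ and use (2.3). This shows that the left side of (3.2) has period 1 in $c$. Its coefficients are polynomials in $c$, so it is constant. It suffices to evaluate it at $c=\lambda_1$, where $g$ vanishes.

Put $\alpha_a=\lambda_1-\lambda_a$. Let $\mathsf E$ be the linear functional on polynomials in auxiliary variables $\xi_a,\eta_a$ defined by

$$\mathsf E\prod_a\xi_a^{r_a}\eta_a^{s_a}=\prod_a(-\alpha_a)_{r_a}(\alpha_a)_{s_a}.$$

Since $\alpha_1=0$ we may set $\xi_1=\eta_1=0$. By (2.1),

$$\widetilde Q_{\lambda_1}\psi=\mathsf E\,\psi(\dots,\xi_az_a+dz_{a-1},\dots).$$

By (2.4), $p^{(a)}_{\alpha_a}$ is the average under $\mathsf E$ of the substitution $x\to z_a+\eta_ax/d$, $z_a\to x/d$. The first factor in (2.5) turns $x^m$ into $z_1^m$, so the trace amounts to setting $x=z_1$ at the end. Hence

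$$P_{\lambda_1}\psi=\mathsf E\,\psi(X_1,\dots,X_k),\qquad dX_{a-1}=z_a+\eta_aX_a,\quad X_0\equiv X_k.$$

Combining the two formulas,

$$P_{\lambda_1}\widetilde Q_{\lambda_1}\psi=\mathsf E\,\psi\big(z_1,\ z_2+(\xi_2+\eta_2)X_2,\ \dots,\ z_k+(\xi_k+\eta_k)X_k\big).$$

Here $X_a$ involves only $\eta_{a+1},\dots,\eta_k$, so $\xi_2$ and $\eta_2$ occur only through their sum. Vandermonde's identity gives $\mathsf E(\xi_a+\eta_a)^r=(0)_r=\delta_{r0}$, and we may replace that sum by zero. Repeating this for $a=3,\dots,k$ leaves $\psi(\vec z)$, which proves (3.2).

On $\widetilde V_W$ we have $\widetilde Q_c=d^W(S+O(d^{-1}))$, where $S$ is the cyclic shift, so $\widetilde Q_c$ is invertible. Iterating (3.2), as is usual for a second solution of Baxter's equation [13], we obtain

$$P_c=\sum_{j\ge0}g(c)\cdots g(c+j-1)\,\widetilde Q_{c-1}\widetilde Q_{c+j-1}^{-1}\widetilde Q_{c+j}^{-1}.\tag{3.3}$$

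The commuting operators $\widetilde Q_c$ can be made triangular simultaneously over the field of Puiseux series in $d^{-1}$. The diagonal entries of $P_c$ are then $\Lambda_{\phi,g}(c)$, and (2.6) becomes (1.4).

In the simplest case $k=1$ there is one eigenvalue in each degree. It is the Charlier polynomial $\phi(c)=\sum_j\binom Wj(\lambda-c)_jd^{W-j}$. Thus (1.4) expresses the traces of $Q_\lambda$ for every $n$ through the one-site chain.

## 4. Continuous time

Formula (2.1) gives $(-\lambda)^{-N}Q_\lambda=1-H/\lambda+O(\lambda^{-2})$. This suggests obtaining (1.6) from (1.4) with $\lambda_a=-d=k/\beta$ and $k\to\infty$. We avoid this limit and repeat the construction directly in continuous time.

Let $\Delta_W=\{0<s_1<\dots<s_W<\beta\}$. We identify functions on $\Delta_W$ with symmetric functions on $[0,\beta]^W$. Define an operator $\mathsf P_c$ on $L^2(\Delta_W)$ by the kernel

$$\mathsf P_c(s'\mid s)=\sum_{j(\cdot)}\exp\Big(-\int_0^\beta U_c(j(\tau))\,d\tau\Big)\prod_{l=1}^Wj(s_l'-0).\tag{4.1}$$

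The sum runs over step functions with values in $\{0,1,2,\dots\}$ that jump by $+1$ at each $s_l$ and by $-1$ at each $s_l'$.

Equivalently, (4.1) is the trace over $\mathbb C[x]$ of a time-ordered product. One inserts $x$ at the times $s_l$ and $\partial_x$ at the times $s'_l$, and evolves by $e^{-\tau U_c(x\partial_x)}$ in between. The kernel is entire in $c$, strictly positive for real $c$, and satisfies $|\mathsf P_c|\le\mathsf P_{\operatorname{Re}c}$.

We first bound the Hilbert–Schmidt norm. For each $r>0$ and each compact interval $\mathcal I$ there is $A=A(\beta)\ge1$ such that

$$\|\mathsf P_c\|_2\le A\,(2r)^{-W}\quad(\operatorname{Re}c\in\mathcal I,\ W\ge0),\qquad\log A(\beta)=O(\beta)\ \text{ as }\beta\to\infty.\tag{4.2}$$

To see this, let $\mathsf G_M$ be the kernel (4.1) with $Mj$ in place of $U_c(j)$. By Wick's theorem, $(1-e^{-\beta M})\mathsf G_M$ is the $W$th symmetric tensor power of the $\beta$-periodic resolvent $(M+\partial_s)^{-1}$. This resolvent is normal, with eigenvalues $(M+2\pi\mathrm il/\beta)^{-1}$, $l\in\mathbb Z$. For $M=4r$ we get

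$$(1-e^{-\beta M})^2\sum_W(2r)^{2W}\|\mathsf G_M\|_2^2=\prod_{l\in\mathbb Z}\Big(1-\frac{4r^2}{M^2+(2\pi l/\beta)^2}\Big)^{-1}=\frac{\sinh^2(2\beta r)}{\sinh^2(\sqrt3\,\beta r)}.$$

For $c\in\mathcal I$ we have $U_c(j)\ge Mj-C$ with a constant $C$, so $\mathsf P_c\le e^{\beta C}\mathsf G_M$ pointwise. This proves (4.2).

Now expand $e^{-\beta H}$ in its Dyson series in $b$. In a term of the trace every bond is crossed the same number $W$ of times. Given the crossing times, the sum over the occupations of site $i$ is (4.1), with arrival times $s$ and departure times $s'$. Therefore

$$Z_n=\sum_{W\ge0}(-b)^{nW}\operatorname{Tr}_{L^2(\Delta_W)}\mathsf P_{c_n}\cdots\mathsf P_{c_1}.\tag{4.3}$$

For $b\le0$ and real $c_i$ all terms are nonnegative, which justifies the rearrangement, and the sum is finite by (4.2). Complex parameters follow by domination.

To diagonalize $\mathsf P_c$ we use three published facts about the Bose gas $-\sum\partial_{s_l}^2+2\sum_{l<r}\delta(s_l-s_r)$ on a circle of length $\beta$.

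(i) As $\omega$ runs over the solutions of (1.5), the Bethe functions

$$\Psi_\omega(s)=\sum_{\pi\in S_W}\prod_{l<r}\Big(1-\frac{\mathrm i}{\omega_{\pi(r)}-\omega_{\pi(l)}}\Big)\exp\Big(\mathrm i\sum_l\omega_{\pi(l)}s_l\Big)$$

form an orthogonal basis of $L^2(\Delta_W)$ [14].

(ii) The choice $I_l=l-\frac{W+1}2$ gives the ground state, which is positive up to a constant factor [9, 10].

(iii) Define

$$\mathsf T_y\Psi(s')=\sum_{D\subset\{1,\dots,W\}}\int_{\Delta_{|D|}}ds\sum_{\vartheta(\cdot)}\exp\Big(-y\int_0^\beta\vartheta(\tau)\,d\tau\Big)\Psi(s\cup s'_{D^c}),\tag{4.4}$$

where $\vartheta$ runs over step functions with values in $\{0,1\}$ that jump up at the points of $s$ and down at those of $s'_D$. This is $e^{-\beta y/2}$ times the trace of the normal-ordered monodromy matrix of the gas at spectral parameter $\mathrm iy$. Its eigenvalues are given by [15, 16, 17]

$$\mathsf T_y\Psi_\omega=\frac{\phi(y+1)+e^{-\beta y}\phi(y-1)}{\phi(y)}\,\Psi_\omega,\qquad\phi(y)=\prod_l(y+\mathrm i\omega_l).\tag{4.5}$$

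$Q$-operators for this gas are discussed in [17, 18]. The operator $\mathsf P_c$ is the non-polynomial partner of $\phi$, and it satisfies the analogue of (3.1):

$$\mathsf P_c\mathsf T_{c-1}=\mathsf P_{c-1}+e^{-\beta c}\mathsf P_{c+1}.\tag{4.6}$$

To prove this, write the kernel of the product as a time-ordered trace over $\mathbb C[x,\theta]/(\theta^2)$, where the power of $\theta$ is $\vartheta$. Three kinds of event occur:

- An argument of $\Psi$ either raises $\vartheta$ or passes through (4.4) and raises $j$. It inserts $x+\theta$.
- An outgoing time inserts $\partial_x$.
- A time in $s'_D$ lowers $\vartheta$ and raises $j$. It inserts $x\partial_\theta$, where $\partial_\theta$ sends $\theta$ to $1$ and $1$ to $0$.

Times of the third kind are integrated over. Summing their Dyson series replaces the evolution between insertions by $e^{-\tau R}$, with

$$R=U_c(x\partial_x)+(c-1)\theta\partial_\theta-x\partial_\theta.$$

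For $u_j=x^j+j\theta x^{j-1}$ we have

$$(x+\theta)u_j=u_{j+1},\qquad\partial_xu_j=ju_{j-1},\qquad Ru_j=U_{c-1}(j)\,u_j,$$

because $U_c(j)-j=U_c(j-1)+c-1=U_{c-1}(j)$. In the quotient by the span of the $u_j$, put $w_j=\theta x^j$, so that $x^{j+1}\equiv-(j+1)w_j$. Then

$$(x+\theta)w_j=w_{j+1},\qquad\partial_xw_j=jw_{j-1},\qquad Rw_j\equiv\big(U_{c+1}(j)+c\big)w_j.$$

The traces over the subspace and the quotient are the two terms of (4.6).

Put $F(c)=\mathsf P_c\Psi_\omega$. By (4.5) and (4.6), the function

$$\Omega(c)=\phi(c)F(c)-e^{-\beta c}\phi(c-1)F(c+1)$$

has period 1. We find it by letting $c\to+\infty$.

For $c>0$ we have $\mathsf P_c\le\mathsf G_c$, so the measure $c^W\mathsf P_c(s'\mid s)\,ds$ has mass at most $(1-e^{-\beta c})^{-1}$. The paths with $j(0)=0$ and $s_1<s_1'<s_2<\dots<s_W'$ contribute $c^W\prod_le^{-c(s_l'-s_l)}$ to it, and this part tends to the unit mass at $s'$. The remaining mass therefore tends to zero. Hence $c^WF(c)\to\Psi_\omega$ boundedly, and $\Omega(c)=\Psi_\omega$ for all real $c$.

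Iterating this relation as in (3.3), for real non-integer $c$, gives a remainder that tends to zero. Thus

$$\mathsf P_c\Psi_\omega=\Lambda_\omega(c)\Psi_\omega.\tag{4.7}$$

The left side is entire in $c$, so $\Lambda_\omega$ is entire and (4.7) holds for all $c$. Inserting (i) and (4.7) into (4.3) proves (1.6). Absolute convergence follows from (4.2) with $r\ge|b|$.

For $W=1$, formula (4.7) can be checked directly. The operator $\mathsf P_c$ is the periodic convolution with $\sum_j(j+1)e^{-\tau U_c(j+1)-(\beta-\tau)U_c(j)}$. Its Fourier coefficients are $\sum_je^{-\beta U_c(j)}\chi_j(c+\mathrm i\omega)$, in agreement with (1.3).

## 5. Free energy

From now on $b=-t<0$ and $c_i\in\mathcal I$. We use (4.2) with $r=t$.

Let $\Psi_0>0$ be the ground state of the gas. Since the kernel (4.1) is positive, $\Lambda_W(c)>0$. By (i) and (4.7), $\mathsf P_c$ is normal, so $\Psi_0$ is also an eigenfunction of its adjoint.

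Any other $\Psi_\omega$ is orthogonal to $\Psi_0$ and therefore does not have constant phase. The inequality $|\Lambda_\omega(c)|\,|\Psi_\omega|\le\mathsf P_c|\Psi_\omega|$ is then strict. Pairing it with $\Psi_0$ gives $|\Lambda_\omega(c)|<\Lambda_W(c)$.

The operator $\mathsf P_c$ is compact and depends continuously on $c$. Hence its norm on $\Psi_0^\perp$ is at most $\delta_W\Lambda_W(c)$ for all $c\in\mathcal I$, with some $\delta_W<1$. Bounding two factors in the Hilbert–Schmidt norm, we find for fixed $W$ and $\beta$

$$\operatorname{Tr}\mathsf P_{c_n}\cdots\mathsf P_{c_1}=\big(1+O(\delta_W^{\,n-2})\big)\prod_{i=1}^n\Lambda_W(c_i).\tag{5.1}$$

All terms of (4.3) are nonnegative, and the term with $W=0$ is at least 1. By (4.2) the $W$th term is at most $(A2^{-W})^n$, so the terms with $2^W>A$ add up to at most 2. For these $W$ the bracket in (1.7) is negative, while it is nonnegative for $W=0$. Applying (5.1) to the finitely many remaining terms proves (1.7).

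It follows that $\beta p$ is a convex, piecewise linear function of $\log t$ with unbounded integer slopes. The particle current $t\,\partial p/\partial t$ is quantized in units of $1/\beta$. At every positive temperature the chain undergoes infinitely many first-order transitions as $t$ grows. Below the first of them, its free energy equals that of decoupled sites.

## 6. Ground state

We prove (1.10) by finding the limit of (1.7) as $\beta\to\infty$ and then showing that the limits in $n$ and $\beta$ commute.

The operator in (1.9) has a positive kernel and supremum norm $\frac2\pi\arctan B<1$. Its Neumann series shows that $\sigma_B\ge1/2\pi$ is even, and is continuous and increasing in $B$. So $J_B=\int_{-B}^B\sigma_B$ is an increasing bijection of $[0,\infty)$.

Suppose $\beta\to\infty$ and $W/\beta\to J_B$. Then the ground state roots stay bounded, and

$$\frac1\beta\sum_l\delta_{\omega_l}\to\sigma_B(\omega)\,d\omega\quad\text{on }[-B,B].\tag{6.1}$$

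This is known (see [19]), and the proof is short. The roots are symmetric about 0, by uniqueness. So

$$\zeta(\omega)=\frac1{2\pi}\Big(\omega+\frac2\beta\sum_r\arctan(\omega-\omega_r)\Big)$$

is odd, with $\zeta'\ge1/2\pi$ and $\zeta(\omega_l)=I_l/\beta$. Hence $|\omega_l|\le\pi W/\beta$.

Along a subsequence the measures in (6.1) converge, and $\zeta\to\zeta_\infty$ locally uniformly. The points $\zeta(\omega_l)$ equidistribute in $[-J_B/2,J_B/2]$. The limit measure is therefore $\zeta_\infty'\,d\omega$ on a symmetric interval, and $\zeta_\infty'$ solves (1.9) there. Its mass is $J_B$, which identifies the interval as $[-B,B]$.

Next we show that, locally uniformly in $c\in\mathbb R$,

$$\frac1\beta\log\Lambda_W(c)\to L_B(c):=-U_c(j_c)+\int_{-B}^B\log|\chi_{j_c}(c+\mathrm i\omega)|\,\sigma_B(\omega)\,d\omega.\tag{6.2}$$

Let $c$ first be a non-integer. The $j$th term of (1.3) is $a_j=e^{-\beta U_c(j)}\prod_l\chi_j(c+\mathrm i\omega_l)$. With $w=c+j$,

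$$\Big|\frac{a_{j+1}}{a_j}\Big|=e^{-\beta w}\prod_l\frac{|w-1+\mathrm i\omega_l|}{|w+1+\mathrm i\omega_l|}.$$

The product is at most 1 for $w>0$ and at least 1 for $w<0$. So $\Lambda_W(c)=a_{j_c}(1+o(1))$ uniformly in $W$, and (6.1) gives (6.2) at this $c$.

The function $L_B(c)$ is jointly continuous in $B$ and $c$. Indeed, the singularities in $\omega$ are logarithmic, and at $c=-j$ we have $U_c(j)=U_c(j+1)$ and $|\chi_j|=|\chi_{j+1}|$. Moreover $\Lambda_W(c)=\langle\Psi_0,\mathsf P_c\Psi_0\rangle/\|\Psi_0\|^2$ is a positive superposition of exponentials in $c$, so $\log\Lambda_W$ is convex. Convex functions that converge on a dense set to a continuous limit converge locally uniformly. This proves (6.2) and shows that $L_B$ is convex.

Put

$$\mathcal P(\nu)=\max_{B\ge0}\Big[J_B\log t+\int L_B\,d\nu\Big],\tag{6.3}$$

which is minus the right side of (1.10). By (4.2), $t^W\Lambda_W\le e^{C\beta}2^{-W}$ for large $\beta$, and hence $J_B\log t+L_B\le C-J_B\log2$. So the maxima in (1.7) and (6.3) are attained with $W/\beta$ and $J_B$ bounded, uniformly in $\nu$. Together with (6.2), this gives $p(\beta,\nu)\to\mathcal P(\nu)$. It also shows that $\mathcal P$ is weakly continuous in $\nu$.

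It remains to exchange the limits. In the monomial basis of $V_m$, the matrix $-H$ is irreducible and has nonnegative off-diagonal entries. By the Perron–Frobenius theorem, $H$ has a simple real eigenvalue $E_n(m)$ on $V_m$, and all its other eigenvalues there have larger real part. Bounding by column sums gives

$$E_n(m)\ge\min_{m_1+\dots+m_n=m}\sum_i\big(U_{c_i}(m_i)-tm_i\big)\ge m-C'n.$$

Thus $E_n=\min_mE_n(m)$ exists, and for $\beta>1$

$$Z_n\le\sum_m\dim V_m\,e^{-\beta E_n(m)}\le e^{-(\beta-1)E_n}\,e^{C'n}(1-e^{-1})^{-n}.$$

Letting $n\to\infty$ and then $\beta\to\infty$ gives $\liminf(-E_n/n)\ge\mathcal P(\nu)$.

For the opposite bound, let $\nu_n'$ be the empirical measure of $c_3,\dots,c_n$. In (4.3), estimate two factors by (4.2) and the others by $\|\mathsf P_c\|=\Lambda_W(c)$. This gives

$$Z_n\le2A^2\exp\big((n-2)\,\beta\,p(\beta,\nu_n')\big).$$

At fixed $n$ we have $Z_n\ge e^{-\beta E_n}(1+o(1))$ as $\beta\to\infty$. Therefore $-E_n\le(n-2)\mathcal P(\nu_n')+2C$. Since $\nu_n'\to\nu$, formula (1.10) follows.

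## 7. Phase diagram

**Phase boundary.** Let $\mathcal E_0=\int U_c(j_c)\,d\nu$ be the energy of decoupled sites, and put

$$t_*=\exp\Big(-\int\log\chi_{j_c}(c)\,d\nu(c)\Big)\in[0,\infty).\tag{7.1}$$

Then $\mathcal E=\mathcal E_0$ for $t\le t_*$, and $\mathcal E<\mathcal E_0$ for $t>t_*$.

To prove this, note that for $j=j_c$

$$|\chi_j(c+\mathrm i\omega)|^2=\frac{(c-1)^2+\omega^2}{(c+j-1)^2+\omega^2}\cdot\frac1{(c+j)^2+\omega^2},\qquad|c+j-1|\le|c-1|.$$

So $f$ is even, $f'<0$ for $\omega>0$, and $f(0+)=\log(t/t_*)$. Hence $\Phi(B)=\int_{-B}^Bf\sigma_B$ is negative for all $B>0$ when $t\le t_*$, and positive for small $B>0$ when $t>t_*$.

When all $j_c$ vanish, (7.1) reduces to the single-particle delocalization criterion of [8].

**Uniqueness of $B$.** For $t>t_*$ the maximum in (1.10) is attained at the unique $B>0$ with $\varepsilon_B(B)=0$, where

$$\varepsilon_B(\omega)=f(\omega)+\int_{-B}^BK(\omega-\omega')\,\varepsilon_B(\omega')\,d\omega'.\tag{7.2}$$

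The argument is the usual one for a dressed energy [15]. Differentiating (1.9) in $B$ gives $\Phi'(B)=2\sigma_B(B)\varepsilon_B(B)$. Suppose $\varepsilon_B(B)=0$. Then $\partial_B\varepsilon_B=0$, and integration by parts gives, for $\omega>0$,

$$\varepsilon_B'(\omega)=f'(\omega)+\int_0^B\big[K(\omega-\omega')-K(\omega+\omega')\big]\varepsilon_B'(\omega')\,d\omega'.$$

The kernel is $O(\omega')$ at zero, which absorbs a possible logarithmic singularity of $f$. It is positive and has norm less than 1, so $\varepsilon_B'<0$. Thus $B\mapsto\varepsilon_B(B)$ has negative derivative at each of its zeros, and it has at most one.

**Critical exponent.** If the support of $\nu$ avoids $0,-1,-2,\dots$, then $\kappa=-f''(0)$ is finite and positive, and

$$\mathcal E_0-\mathcal E\sim\frac2{3\pi}\sqrt{\frac2\kappa}\,\Big(\log\frac t{t_*}\Big)^{3/2},\qquad t\downarrow t_*.\tag{7.3}$$

Indeed, $B=0$ is the only maximizer at $t=t_*$, so the maximizer tends to 0. For small $B$,

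$$\pi\Phi(B)=f(0)B\,(1+O(B))-\tfrac16\kappa B^3(1+O(B)),$$

and maximizing gives (7.3). This is the Pokrovsky–Talapov exponent familiar from hard-core bosons.

**Chemical potential.** Replace each $c_i$ by $c_i-\mu$, and write $\mathcal E(\mu)$ and $t_*(\mu)$ for the results. The concave function $\mathcal E(\mu)$ is continuously differentiable. It is not affine near any $\mu$ with $t>t_*(\mu)$.

Both claims follow once we show that, for $B>0$, the function $L_B$ is differentiable and strictly convex. It is analytic away from the points $c=-j$, $j\ge0$. At such a point its derivative jumps by

$$1+2\int_{-B}^B\frac{\sigma_B(\omega)\,d\omega}{1+\omega^2}-2\pi\sigma_B(0),$$

which vanishes by (1.9). On an interval where $j_c=j$,

$$L_B'(c)=-j+\int_{-B}^B\frac{\chi_j'}{\chi_j}(c+\mathrm i\omega)\,\sigma_B(\omega)\,d\omega.$$

This continues analytically to the complement of at most three vertical segments, and equals $-j-J_B/c+O(c^{-2})$ at infinity. So it is not constant on any interval, and $L_B$ is strictly convex.

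Since the maximizer in (6.3) is unique, $-\mathcal E$ has the same one-sided derivatives at $\mu$ as the maximizing function (Danskin's theorem). If $B>0$, that function is differentiable and strictly convex, and it touches $-\mathcal E$ from below. If $B=0$, then $t_*(\mu)\ge t>0$. In that case $\nu$ has no atom at $\mu,\mu-1,\dots$, and the maximizing function is again differentiable at $\mu$. A differentiable concave function is continuously differentiable, so both claims hold.

The density is $-\mathcal E'(\mu)$, and for $t\le t_*(\mu)$ it equals $\int j_{c-\mu}\,d\nu(c)$. If $\nu$ has a bounded density, then $t_*(\mu)>0$ for every $\mu$. This currentless phase is compressible wherever $\nu$ charges all neighbourhoods of one of the points $\mu,\mu-1,\dots$, as in a Bose glass [20].

**Fixed filling.** If $m/n\to\rho\ge0$, then

$$\lim_{n\to\infty}\frac{E_n(m)}n=\mathcal E^*(\rho):=\sup_\mu\big[\mathcal E(\mu)+\mu\rho\big].\tag{7.4}$$

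The lower bound is immediate from (1.10). For the upper bound we need a monotonicity in $m$. Let $\psi\in V_m$ be the ground state, which has positive coefficients, and let $\mathcal D=\sum\partial_i$. From $[\mathcal D,H]=\sum_i(x_i\partial_i+c_i-t)\partial_i$ we get, coefficientwise,

$$-H\mathcal D\psi\ge\big(-E_n(m)+\min\mathcal I-t\big)\mathcal D\psi.$$

By the Perron–Frobenius theorem, $E_n(m-1)\le E_n(m)+t-\min\mathcal I$.

The continuous function $-\mathcal E'$ vanishes for large negative $\mu$ and is unbounded above. Given $\rho'>\rho$, choose $\mu$ with $-\mathcal E'(\mu)=\rho'$, and let $m_n'$ minimize $E_n(m)-\mu m$. Concavity in $\mu$ gives $m_n'/n\to\rho'$, and then $E_n(m_n')/n\to\mathcal E^*(\rho')$. The monotonicity yields

$$\limsup E_n(m)/n\le\mathcal E^*(\rho')+(t-\min\mathcal I)(\rho'-\rho).$$

The function $\mathcal E^*$ is continuous on $[0,\infty)$, so letting $\rho'\downarrow\rho$ proves (7.4).

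**The homogeneous chain.** Let all $c_i=0$. For $j\ge1$ and $j-1\le\mu\le j$, formula (7.1) reads

$$\frac1{t_*(\mu)}=\frac{j+1}{j-\mu}+\frac j{\mu-j+1}.\tag{7.5}$$

These are the mean-field Mott lobes of Fisher, Weichman, Grinstein and Fisher [20], with coordination number one. By the preceding results they are exact here: the density equals $j$ in the $j$th lobe and increases strictly with $\mu$ between the lobes.

Corners of $\mathcal E^*$ correspond to affine pieces of $\mathcal E$. So $\mathcal E^*$ has a corner at $\rho>0$ if and only if $\rho$ is an integer $j$ and

$$t<t_j=\big(\sqrt{j+1}-\sqrt j\,\big)^2.\tag{7.6}$$

The jump of the chemical potential at that corner is the width of the lobe,

$$\mu_+-\mu_-=\sqrt{1-2(2j+1)\,t+t^2}.\tag{7.7}$$

In particular $t_1=3-2\sqrt2=0.17157\ldots$ and $t_2=5-2\sqrt6=0.10102\ldots$. These agree with the extrapolations $0.17155$ and $0.10100$ of [5] to within $3\times10^{-5}$.

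## 8. Discussion

The operator of [3] and the second $Q$-operator are the row and column transfer matrices of one vertex model. In continuous time the column operator is diagonal in the Lieb–Liniger basis, whatever the site potential. This is why arbitrary disorder can be treated, and why the complex Bethe roots of the DST chain are never needed.

Three questions remain open. First, we have not determined which integers $W$ occur as maximizers in (1.7). If $\log\Lambda_W(c)$ is concave in $W$, the first transition lies at the mean-field value of $t$ at every temperature. We have proved the corresponding statement only for the ground state.

Second, the gap (7.7) is the corner of the limiting energy density. We have not proved that the finite-size difference $E_n(m+1)+E_n(m-1)-2E_n(m)$ converges to it.

Third, the mixed traces $\operatorname{Tr}e^{-\beta H}Q_{\lambda_1}\cdots Q_{\lambda_k}$ should be governed by a Bose gas coupled to $k$ lattice sites. Their analysis would give the distribution of the zeros of $q(\lambda)$ in a thermal state.
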